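\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\m{\mathcal}
\def\V{\mathcal V}
\def\op{\operatorname}
\def\bA{\mathbb A}\def\bB{\mathbb B}\def\bC{\mathbb C}\def\bH{\mathbb H}
\def\bK{\mathbb K}\def\bM{\mathbb M}\def\bP{\mathbb P}\def\bQ{\mathbb Q}
\def\bR{\mathbb R}\def\bZ{\mathbb Z}
\def\wt{\widetilde}

\title{A universal motivic bivariant characteristic class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sch\"urmann and Yokura defined a bivariant relative Grothendieck group $\bK_0(\V/X\to Y)$ and, for quasi-projective varieties, Chern and Hirzebruch class transformations $mC_y$ and $T_y$ on it. We construct these transformations for all algebraic varieties and for compact complex analytic spaces.

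We then refine $T_y$ to a strictly finer Grothendieck transformation $T^{mot}$, whose additional components come from cusp forms on $SL_2(\bZ)$. For complex quasi-projective varieties and rational operational Chow groups we prove that $T^{mot}$ respects all cut-and-paste relations, although these do not follow from the relative blow-up relations. Every transformation with this property is a specialization of $T^{mot}$.
\end{abstract}

\maketitle

\section{Introduction}

Characteristic classes of singular varieties usually appear as natural transformations from a covariant theory to homology. In characteristic zero, Brasselet, Sch\"urmann and Yokura \cite{BSY} related the Chern, Todd and $L$-classes to a single such transformation,
$$T_{y*}:K_0(\V/X)\to H_*(X)\otimes\bQ[y].$$
Its source is the Grothendieck group of varieties over $X$, defined by cut-and-paste relations. On manifolds it is the multiplicative class $T_y^*$ of the series
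$$Q_y(x)=\frac{x(1+y)}{1-e^{-x(1+y)}}-xy .$$
They also showed that $T_y^*$ is the most general normalized multiplicative class which respects cut and paste. We ask what becomes of these results in families, that is, in the bivariant framework of Fulton and MacPherson \cite{FM}.

We consider the following categories $\V$ and bivariant theories $\bH$:
\begin{itemize}
\item the category $\V_k$ of varieties over any field $k$, or its quasi-projective part $\V_k^{qp}$, with $\bH=CH$ the operational Chow groups (or, for $k=\bC$, even degree bivariant homology);
\item the category $\V^{an}$ of reduced, Hausdorff, second countable complex spaces of finite dimension, or its compact part $\V^{an}_c$, with $\bH$ even degree bivariant homology.
\end{itemize}
We write $\bK_{alg}(f)$ for the Grothendieck group of $f$-perfect complexes.

For $f:X\to Y$, let $\bM(\V/X\to Y)$ be the free abelian group on the isomorphism classes of proper maps $h:V\to X$ with $fh$ smooth, where $[\emptyset]=0$. Sch\"urmann and Yokura \cite{SY} define $\bK_0(\V/X\to Y)$ as its quotient by the relations
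\begin{equation}\label{bl}
[Bl_SV]-[E]=[V]-[S].
\end{equation}
Here $S\subset V$ is closed and smooth over $Y$, and $E$ is the exceptional divisor. Their main result \cite[Theorem 1.10]{SY} says that $\bK_0$ is a bivariant theory, and that on $\V_k^{qp}$ it carries Grothendieck transformations $mC_y$ and $T_y$. We first remove the quasi-projectivity.

\begin{thm}\label{A}
In the following formulas $f:X\to Y$ is any smooth morphism.
\begin{enumerate}
\item[(i)] On $\V_k$ and $\V^{an}_c$ there is a unique Grothendieck transformation $mC_y:\bK_0\to\bK_{alg}\otimes\bZ[y]$ with $mC_y([\op{id}_X])=\lambda_y(T_f^*)\bullet\m O_f$.
\item[(ii)] On $\V_k$, $\V^{an}$ and $\V_c^{an}$ there is a unique Grothendieck transformation $T_y:\bK_0\to\bH\otimes\bQ[y]$ with $T_y([\op{id}_X])=T_y^*(T_f)\bullet[f]$.
\item[(iii)] On $\V_k$ or $\V_c^{an}$, let $\tau:\bK_{alg}\to\bH\otimes\bQ$ be a Grothendieck transformation which is the Chern character on vector bundles. Then $\tau(\m O_f)=td(T_f)\bullet[f]$, and $T_y$ is $\tau\circ mC_y$ multiplied by $(1+y)^i$ on $\bH^i$. Similarly, a Grothendieck transformation $\bK_{alg}\to\bK^{top}$ which is tautological on vector bundles sends $\m O_f$ to the topological orientation of $f$.
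\end{enumerate}
\end{thm}

The algebraic case of (i) was observed in \cite{SY}. The analytic case, with (iii) applied to Levy's Riemann--Roch transformation \cite{Levy}, settles the first two problems in the introduction of that paper.

Our main result is that in families $T_y$ is no longer the finest class which respects cut and paste.

\begin{defn}
A \emph{natural transformation} between bivariant theories is a collection of homomorphisms commuting with pushforward and pullback. One defined on $\bK_0$ \emph{respects cut and paste} if it vanishes on the kernel of every map $\bK_0(\V/X\to Y)\to K_0(\V/X)$.

Put $\psi(x)=\sum_{j\ge0}b_jx^{j-1}$. Let $\m U$ be the quotient of $\bQ[b_0,b_1,\dots]$ by the quadratic relations which express
\begin{equation}\label{FE}
\psi(u)\psi(v)=\psi(u)\psi(v-u)+\psi(v)\psi(u-v),
\end{equation}
and let $\m R=\m U/(b_3,b_5,b_7,\dots)$. The solution $\psi(x)=at/(e^{tx}-1)$ defines a homomorphism $\rho:\m U\to\m R\to\bQ[a,t]$.
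\end{defn}

\begin{thm}\label{B}
Let $\V$ be $\V_k$, $\V_k^{qp}$ or $\V^{an}$, and let $R$ be a commutative $\bQ$-algebra.
\begin{enumerate}
\item[(i)] The multiplicative class of $x+x\psi(x)$ defines a Grothendieck transformation $T^{univ}:\bK_0\to\bH\otimes\m U$. Every Grothendieck (resp.\ natural) transformation $\bK_0\to\bH\otimes R$ is induced from it by a unique algebra (resp.\ linear) map $\m U\to R$.
\item[(ii)] The induced transformation
$$T^{mot}:\bK_0(\V/-)\to\bH(-)\otimes\m R$$
specializes to $T_y$ under $\rho$, with $a=1$ and $t=1+y$. The kernel of $\rho$ on $\m R$ is $\m S\oplus b_1\m S$, where $\m S\cong b_1\m S$ is the graded dual of the space of odd period polynomials of cusp forms on $SL_2(\bZ)$. Some classes are killed by $T_y$ but not by $T^{mot}$.
\item[(iii)] Let $\V=\V_\bC^{qp}$ and $\bH=CH$. Then $T^{mot}$ respects cut and paste. Every Grothendieck (resp.\ natural) transformation $\bK_0\to CH\otimes R$ which respects cut and paste is induced from $T^{mot}$ by a unique algebra (resp.\ linear) map $\m R\to R$.
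\end{enumerate}
\end{thm}

Here is the first new component, which comes from the cusp form of weight $12$. For a smooth projective family of surfaces $\pi:V\to Y$ over a smooth connected complex quasi-projective base, with $c_i=c_i(T_\pi)$, it is
$$\pi_*\Bigl(c_1^2c_2^2\,(c_1^2-4c_2)(2c_1^2-9c_2)(2c_1^2+c_2)\Bigr)\in CH^{10}(Y)\otimes\bQ .$$
We show that it depends only on the class of the geometric generic fiber in the Grothendieck ring of varieties. The new components vanish for $Y=pt$ by dimension, which is why they do not occur in \cite{BSY}.

\begin{cor}\label{C}
Let $\V$ be as in Theorem \ref{B}.
\begin{enumerate}
\item[(i)] $T_y$ is the only Grothendieck transformation $\bK_0\to\bH\otimes\bQ[y]$ whose value on $[\op{id}_{\bP^1}]\in\bK_0(\V/\bP^1\to pt)$ is $[\bP^1]+(1-y)[pt]$.
\item[(ii)] The class $[\bP(\m O\oplus\m O(1))]-[\bP^1\times\bP^2]$ has infinite order in $\bK_0(\V/\bP^2\xrightarrow{\op{id}}\bP^2)$, although it is zero by cut and paste.
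\end{enumerate}
\end{cor}

Thus Bittner's theorem \cite{Bi}, which in characteristic zero identifies $\bK_0(\V/X\to pt)$ with $K_0(\V/X)$, does not extend to families, and Theorem \ref{B}(iii) needs another argument. We recover the new components from the second order term of the elliptic class of Borisov and Libgober \cite{BL}, applied to semistable models.

Relation (\ref{FE}), its reading in terms of cones, and the Hecke operators of \S5 are modeled on the work of Kontsevich, Pestun and Tschinkel \cite{KPT} on actions of finite abelian groups. Related functional equations occur for valuations on lattice polygons \cite{FLR}, and Ilin and Ono \cite{IO} determine the polynomial solutions of a related ternary system. The link between periods and theta functions is due to Zagier \cite{Za}.

We leave the following questions open:
\begin{enumerate}
\item Does $T^{mot}$ respect cut and paste in bivariant homology when $Y$ is singular? For smooth $Y$ this follows from Theorem \ref{B}(iii) by the cycle map.
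\item Does it respect cut and paste in positive characteristic? We cannot prove this even for $T_y$ and $Y=pt$.
\item Does the classification in Theorem \ref{B}(i) hold on $\V_c^{an}$? Our proof uses non-compact spaces.
\end{enumerate}

\section{Oriented bivariant theories}

We use the terminology of \cite{FM} and \cite[\S2]{SY}. The confined maps are the proper ones. The independent squares are either all fiber squares or the Tor-independent ones. In this section and the next, $\V$ is $\V_k$, $\V_k^{qp}$ or $\V^{an}$. We write $\bP(N)$ for the bundle of lines in $N$.

\begin{defn}
Let $\bB$ be a bivariant theory and $\Lambda=\bB^*(pt)$. We call $\bB$ \emph{oriented} if it has a stable orientation $\theta$ for smooth morphisms, and Chern classes $c_i(N)\in\bB^*(X)$ for vector bundles, such that:
\begin{enumerate}
\item[(O1)] $\bB^*$ takes finite disjoint unions to products, and $\bullet\,\theta(f):\bB^*(X)\to\bB(X\to Y)$ is bijective for smooth $f$.
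\item[(O2)] Chern classes commute with pullback, are nilpotent, vanish above the rank and satisfy the Whitney formula. We have $c_1(L\otimes L')=c_1(L)\boxplus c_1(L')$ for a commutative formal group law $\boxplus$ over $\Lambda$. If $c$ is a Chern class or comes from $\Lambda$, then $\alpha\bullet c=f^*c\bullet\alpha$ for all $\alpha\in\bB(f)$.
\item[(O3)] If $N$ has rank $r$, then $\bB^*(\bP(N))$ is free over $\bB^*(X)$ on $1,\xi,\dots,\xi^{r-1}$, where $\xi=c_1(\m O(-1))$.
\item[(O4)] If $i:D\to V$ is a divisor, with $D$ and $V$ smooth over $Y$, then $i_*\theta(D/Y)=c_1(\m O(D))\bullet\theta(V/Y)$.
\end{enumerate}
\end{defn}

The theories $\bH\otimes R$ are oriented, with the additive law. For homology this is standard topology. For $CH$ see \cite[Propositions 17.3.2 and 17.4.2]{Fu}; there (O3) follows from (O1) and the projective bundle formula for Chow groups. Another example is $\bK_{alg}$ on $\V_k^{qp}$, with $c_1(L)=1-[L^*]$.

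For a proper map $g:V'\to V$ of spaces smooth over $Y$, (O1) lets us define $g_!:\bB^*(V')\to\bB^*(V)$ by
$$g_!(c)\bullet\theta(V/Y)=g_*(c\bullet\theta(V'/Y)).$$
By the bivariant axioms $g_!$ is functorial and satisfies the projection formula. For smooth $g$ it is independent of $Y$ and commutes with base change. Note also that, by (O3), a class on $X\times\bP^1$ has the same restrictions to $X\times0$ and $X\times\infty$.

The next lemma is a version of a result of Annala and Iwasa \cite{AI}.

\begin{lem}\label{char}
A class $c(N)\in\bB^*(X)$, defined for bundles of rank $n$ and compatible with pullback, is given by a unique symmetric power series over $\Lambda$ in the Chern roots.
\end{lem}

\begin{proof}
The values on sums of tautological bundles over $(\bP^m)^n$, for all $m$, determine a unique series. After subtracting it, we may assume that these values are zero.

We show by induction on $j$ that $c(L_1\oplus\dots\oplus L_n)=0$ whenever $L_{j+1},\dots,L_n$ are pullbacks of tautological bundles on projective spaces. Choose $m$ with $c_1(L_j)^m=0$. On $\bP(L_j\oplus\m O^m)$, replace $L_j$ by $\m O(-1)$ and write the resulting class as $\sum_{i=0}^m a_i\xi^i$. By induction it vanishes on $X\times\bP^{m-1}$, so $a_i=0$ for $i<m$. Its restriction to the section $\bP(L_j)$ is therefore $a_mc_1(L_j)^m=0$.

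For general $N$, pullback to the flag bundle is injective. An extension can be deformed over $\bP^1$ to the split extension, so $c(N)=0$.
\end{proof}

Write $\boxminus$ for the formal difference. The series $x_j\boxminus x_i$ is a unit multiple of $x_j-x_i$. We compute in power series rings with the non-zero-divisors $x_i$ and $x_j-x_i$ inverted.

\begin{lem}[Quillen's formula]\label{quillen}
Let $N$ have Chern roots $x_1,\dots,x_r$, and let $\pi:\bP(N)\to X$ be the projection. For any power series $A$,
$$\pi_!A(\xi)=\sum_{i=1}^r\frac{A(x_i)}{\prod_{j\ne i}(x_j\boxminus x_i)}.$$
\end{lem}

\begin{proof}
By Lemma \ref{char} the left side is a universal series. We may therefore take $N=\bigoplus L_j$ and allow $A\in\Lambda[[x_1,\dots,x_r,\xi]]$. The section $\bP(L_i)$ is a transversal intersection of divisors with classes $x_j\boxminus\xi$, $j\ne i$. By (O4), the formula holds for all multiples of $\prod_{j\ne i}(x_j-\xi)$. By Lagrange interpolation, the ideal generated by these $r$ products contains the non-zero-divisor $\prod_{i<j}(x_j-x_i)$.
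\end{proof}

\section{Transformations which satisfy the blow-up relation}

Fix an oriented theory $\bB$. Let $P_n\in\Lambda[[x_1,\dots,x_n]]$, $n\geq 0$, be symmetric series. For $V$ smooth over $Y$, write $P(V)$ for the class which equals $P_n(T_{V/Y})$ where the relative dimension is $n$.

\begin{pro}\label{onM}
The formula $\gamma([V\xrightarrow{h}X])=h_*(P(V)\bullet\theta(V/Y))$ gives a bijection between sequences $(P_n)$ and natural transformations $\gamma:\bM\to\bB$. The Grothendieck transformations correspond to the sequences $P_n=\prod_iQ(x_i)$ with $Q\in\Lambda[[x]]$.
\end{pro}

\begin{proof}
The formula defines a natural transformation by the bivariant axioms. Conversely, let $\gamma$ be given. For smooth $s:V\to Y$ write $\gamma([\op{id}_V])=u_s\bullet\theta(s)$. The classes $u_s$ commute with base change. For a vector bundle $N\to X$, let $c(N)$ be the restriction of $u_{N\to X}$ to the zero section. By Lemma \ref{char} it suffices to show that $u_s=c(T_s)$.

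The deformation of $V\times_YV$ to the normal bundle of the diagonal is a smooth morphism to $V\times\bP^1$ with a section. Restrict its class $u$ to this section. The result is $u_s$ over $\infty$ and $c(T_s)$ over $0$, so these agree.

If $\gamma$ preserves products and units, the composition $N\oplus N'\to N'\to X$ shows that $c$ is multiplicative. The converse is \cite[Corollary 3.4]{SY}.
\end{proof}

Put $\phi_n=P_n/(x_1\cdots x_n)$. By M\"obius inversion, the formula
\begin{equation}\label{moeb}
\phi_n(x_1,\dots,x_n)=\sum_{I\subset\{1,\dots,n\}}\psi_{|I|}(x_I)
\end{equation}
matches the sequences $(P_n)$ with the sequences of symmetric elements $\psi_n$ of $(x_1\cdots x_n)^{-1}\Lambda[[x_1,\dots,x_n]]$.

\begin{thm}\label{crit}
The transformation $\gamma$ factors through $\bK_0$ if and only if, for all $n\ge2$,
\begin{equation}\label{three}
\psi_n(x_1,x_2,x_3,\dots)=\psi_n(x_1,x_2\boxminus x_1,x_3,\dots)+\psi_n(x_1\boxminus x_2,x_2,x_3,\dots).
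\end{equation}
In particular, Grothendieck transformations $\bK_0\to\bB$ correspond, through $Q=x+x\psi$, to the solutions $\psi\in x^{-1}\Lambda[[x]]$ of (\ref{FE}) with $\boxminus$ in place of the minus sign.
\end{thm}

\begin{proof}
Since $\gamma$ is additive on disjoint unions, it suffices to test (\ref{bl}) for $V$ of relative dimension $n$ and $i:S\to V$ of codimension $r\ge1$. Let $N$ be the normal bundle, $q:\wt V\to V$ the blow-up, and $q':E\to S$ its restriction. The relation asks for the vanishing of
$$d(V,S)=q_!P(\wt V)-i_!q'_!P(E)-P(V)+i_!P(S).$$

\emph{Step 1: reduction to $\pi:\overline N=\bP(N\oplus\m O)\to S$.} We use the double point degeneration $M=Bl_{S\times0}(V\times\bP^1)$, as in \cite{LP}. For a divisor $D\subset M$ which is smooth over $Y$ and has class $z$, we have $c(T_{D/Y})=c(T_{M/Y})/(1+z)$. By (O4), the image of $P(D)$ in $\bB^*(M)$ is $G(z)$. Here $G$ is a fixed series in $z$ and the Chern classes of $T_{M/Y}$, with $G(0)=0$.

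If $\wt V$ and $\overline N$ have classes $z_1$ and $z_2$, then $V\times\infty$ has class $z_1\boxplus z_2$. Write
$$G(z_1\boxplus z_2)-G(z_1)-G(z_2)=z_1z_2G'(z_1,z_2).$$
The right side is the image of $G'|_E$, which is a series in the Chern classes of $T_{E/Y}$ and $\m O_E(\pm1)$. Pushing forward to $V$ gives
$$P(V)-q_!P(\wt V)=i_!\bigl(\pi_!P(\overline N)+q'_!(G'|_E)\bigr).$$
Hence $d(V,S)=i_!\delta$, where $\delta$ depends only on $S\to Y$ and $N$. Taking $V=\overline N$ shows that $\delta=\pi_!d(\overline N,S)$.

\emph{Step 2: calculation of $\delta$.} Let $x_1,\dots,x_r$ be the roots of $N$, and $x'=(x_{r+1},\dots,x_n)$ those of $T_{S/Y}$. Put $x^{(i)}=(x_j\boxminus x_i)_{j\le r,\,j\ne i}$ and $e=x_{r+1}\cdots x_n$. Apply Lemma \ref{quillen} and the Euler sequence to $\overline N$, to $E$, and to $Bl_S\overline N=\bP(\m O_E(-1)\oplus\m O)$. The images in $\bB^*(S)$ of their classes $P$ are, respectively,
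\begin{gather*}
e\Bigl(\phi_n(x)+\sum_i\phi_n(\boxminus x_i,x^{(i)},x')\Bigr),\qquad e\sum_i\phi_{n-1}(x^{(i)},x'),\\
e\sum_i\Bigl(\phi_n(x_i,x^{(i)},x')+\phi_n(\boxminus x_i,x^{(i)},x')\Bigr).
\end{gather*}
So $\delta=e\,\delta_{n,r}$, where
$$\delta_{n,r}=\sum_{i=1}^r\bigl(\phi_n(x_i,x^{(i)},x')-\phi_{n-1}(x^{(i)},x')\bigr)-\phi_n(x)+\phi_{n-r}(x').$$
The vanishing of all $\delta_{n,r}$ is thus sufficient. It is also necessary: take $Y=(\bP^m)^n$ with $m$ arbitrary, let $S$ be the total space of the last $n-r$ tautological bundles, let $N$ be the sum of the first $r$, and put $V=\overline N$.

\emph{Step 3: simplification.} Consider the identities
\begin{equation}\label{star}
\psi_n(x)=\sum_{i=1}^r\psi_n(x_i,x^{(i)},x').
\end{equation}
They are trivial for $r=1$, and they are (\ref{three}) for $r=2$. By (\ref{moeb}), $\delta_{n,r}$ is a sum over the sets $I$ which meet $\{1,\dots,r\}$. The term for $I$ is the difference of the two sides of (\ref{star}) in the variables $x_I$. By induction on $n$, the vanishing of all $\delta_{n,2}$ is therefore equivalent to (\ref{three}).

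It remains to deduce (\ref{star}) from (\ref{three}), which is done as in \cite{KPT}. Apply the case $r-1$ to $x_1,\dots,x_{r-1}$. Then apply (\ref{three}) to the pair $x_i,x_r$ in the $i$-th term. This produces the first $r-1$ terms of (\ref{star}). The other terms add up to the last one, by the case $r-1$ applied to the $x_j\boxminus x_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(i)]
Sequences $(\psi_n)$ over $R$ correspond to linear maps $\ell:\bQ[b_0,b_1,\dots]\to R$ by $\psi_n=\ell(\psi(x_1)\cdots\psi(x_n))$. Condition (\ref{three}) says that $\ell$ factors through $\m U$. The sequence is multiplicative exactly when $\ell$ is an algebra map.
\end{proof}

\section{Chern and Hirzebruch classes without quasi-projectivity}

\begin{proof}[Proof of Theorem \ref{A}]
Uniqueness holds because $[V\xrightarrow hX]=h_*[\op{id}_V]$.

(ii) We have $Q_y=x+x\psi$ with $\psi=t/(e^{tx}-1)$ and $t=1+y$. For $A=e^{tu}$ and $B=e^{tv}$, equation (\ref{FE}) is the identity
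$$\frac1{(A-1)(B-1)}=\frac1{(A-1)(B/A-1)}+\frac1{(B-1)(A/B-1)}.$$
So Theorem \ref{crit} applies. The compact case follows by restriction.

(i) The transformation exists on $\bM$ by \cite[Corollary 3.4]{SY}. In the notation of \S3, put
$$K^p=\ker(\Omega^p_{V/Y}\to\Omega^p_{S/Y}),\qquad \wt K^p=\ker(\Omega^p_{\wt V/Y}\to\Omega^p_{E/Y}).$$
These sheaves are perfect. Relation (\ref{bl}) follows once the natural map $K^p\to Rq_*\wt K^p$ is an isomorphism. This question is local for the \'etale or analytic topology, so we may take $V=\bA^r\times S$.

In each chart of the blow-up of $\bA^r$ one sees that $q^*\Omega^1_{\bA^r}=\Omega^1(\log E)(-E)$. Since $\wt K^p=\Omega^p_{\wt V/Y}(\log E)(-E)$, we get
$$\wt K^p=\bigoplus_{j=0}^r q^*\bigl(\Omega^j_{\bA^r}\boxtimes\Omega_{S/Y}^{p-j}\bigr)\bigl((j-1)E\bigr).$$
It thus suffices to show that $Rq_*\m O(-E)=\m I_S$, and that $Rq_*\m O(mE)=\m O_V$ for $0\le m<r$.

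The subspace $\wt V\subset V\times\bP^{r-1}$ has a Koszul resolution by the bundles $\Omega^j_{\bP^{r-1}}(j)$, whose direct images vanish for $j>0$. This gives the case $m=0$. The other cases follow from the sequences
$$0\to\m O((m-1)E)\to\m O(mE)\to\m O_E(-m)\to0 .$$
Only the cohomology of projective space over a base was used, and this is the same in both categories.

(iii) We deform to the normal cone, as in the usual proof of Riemann--Roch. A closed embedding $j:S\to M$ of spaces smooth over a common base has a Gysin or Thom class $[j]$. It freely generates $\bH(j)$ over $\bH^*(S)$ and is stable under transversal pullback.

Let $p:X\times_YX\to X$ be a projection and $\Delta$ the diagonal. Consider
$$j:X\times\bP^1\to Bl_{\Delta(X)\times0}(X\times_YX\times\bP^1).$$
Both $\Delta$ and the zero section $\sigma:X\to\bP(T_f\oplus\m O)$ are transversal, Tor-independent pullbacks of $j$. Hence $\tau(\m O_\Delta)=v\bullet[\Delta]$ and $\tau(\m O_\sigma)=v\bullet[\sigma]$ with the same class $v$ on $X$.

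The image of $\sigma$ is the zero locus of a regular section of the tautological quotient bundle $\m Q$. The Koszul resolution gives
$$\sigma_*(v\bullet[\sigma])=ch\,\lambda_{-1}(\m Q^*)=c_{top}(\m Q)\,td(\m Q)^{-1}=\sigma_*(td(T_f)^{-1}\bullet[\sigma]).$$
Since $\sigma$ is a section of a smooth proper map, $\sigma_*$ is injective. So $v=td(T_f)^{-1}$.

Write $\tau(\m O_f)=u\bullet[f]$. As $p$ is a base change of $f$, applying $\tau$ to $\m O_\Delta\bullet\m O_p=1$ gives $vu=1$. The formula for $T_y$ now follows on generators from the Chern root calculation in the proof of \cite[Theorem 5.1]{SY}.

For $\bK^{top}$ the same argument gives $v=u=1$, since there $\sigma_*[\sigma]=\lambda_{-1}(\m Q^*)$.
\end{proof}

\section{The universal coefficient ring}

Give $b_j$ degree $1$ and weight $j$. Then $\m U=\bigoplus\m U_{n,w}$ is bigraded.

Subtracting from (\ref{FE}) the same equation with $u-v$ in place of $v$, we get
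$$\psi(u)\bigl(\psi^+(v)-\psi^+(v-u)\bigr)=0,\qquad\text{where }\psi^+(x)=\psi(x)+\psi(-x).$$
Thus $\psi(u)\psi^+(v-mu)$ is independent of $m\in\bZ$. The term linear in $m$ shows that
\begin{equation}\label{odd}
b_ib_j=0\quad\text{for all $i$ and all odd $j\ge3$.}
\end{equation}
So the kernel of $\m U\to\m R$ has the basis $b_3,b_5,\dots$.

Over $\m R$ we have $\psi=b_1+\omega$ with $\omega$ odd, and (\ref{FE}) becomes
\begin{equation}\label{cot}
\omega(x_1)\omega(x_2)+\omega(x_2)\omega(x_3)+\omega(x_3)\omega(x_1)=-b_1^2\qquad(x_1+x_2+x_3=0).
\end{equation}
The only relation involving $b_1$ is $b_1^2=3b_0b_2$. Hence $\m R$ is free on $1,b_1$ over the subring $\m A$ generated by the $b_{2j}$.

For even $w\ge4$, let $\m P_w$ be the space of symmetric polynomials $h\in\bQ[x_1,x_2]$ which are homogeneous of degree $w-2$, odd in each variable, and satisfy (\ref{three}) for the additive law. These are the odd period polynomials. For a cusp form $g$ of weight $w$, let $h_g$ be the odd part of
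$$\int_0^{i\infty}g(\tau)(x_1-\tau x_2)^{w-2}\,d\tau .$$
By the Eichler--Shimura theorem \cite[\S1.1]{KZ}, $g\mapsto h_g$ is an isomorphism from the cusp forms onto $\m P_w\otimes\bC$. For example, $\m P_{12}$ is spanned by
$$h_{12}=x_1x_2(x_1^2-x_2^2)^2(x_1^2-4x_2^2)(4x_1^2-x_2^2).$$

\begin{pro}\label{ring}
The kernel $\m S$ of $\rho$ on $\m A$ lies in degree $2$, and its part of weight $w$ is dual to $\m P_w$.
\end{pro}

\begin{proof}
Every monomial of $\m A_{n,w}$ has nonzero image under $\rho$. For $n\le1$ or $w\le2$ there is at most one monomial. So fix an even $w\ge4$.

Let $\m D_n$ be the complex dual of $\m A_{n,w}=\m U_{n,w}$. We identify $\ell\in\m D_n$ with the solution $F=\ell(\psi(x_1)\cdots\psi(x_n))$ of (\ref{three}). Multiplication by $b_0$ is dual to $\op{Res}F=(x_nF)|_{x_n=0}$.

The space $\m D_2$ is the sum of the line given by $\rho$ and the hyperplane $\ell(b_0b_w)=0$. This hyperplane is $\m P_w\otimes\bC$. It remains to prove that $\dim\m D_3=1$ for all $w$. Indeed, every monomial of degree $n\ge3$ is then a multiple of $b_0^{n-1}b_w$.

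\emph{Step 1: $\op{Res}$ is injective on $\m D_3$.} Suppose that $\op{Res}F=0$. Then $\ell$ kills the multiples of $b_0$ and of $b_1^2$. So $F$ is a polynomial of odd degree $w-3$, and it is odd in each variable.

By Bykovskii's theorem \cite[Theorem B]{CP}, the Steinberg module $\op{St}_3$ is generated by symbols $[v_1,v_2,v_3]$ for the bases of $\bZ^3$. The relations say that the symbols are alternating, are unchanged by changes of sign, and satisfy
$$[v_1,v_2,v_3]=[v_1,v_1+v_2,v_3]+[v_1+v_2,v_2,v_3].$$
Let $(u_i)$ be the dual basis. Then $[v_1,v_2,v_3]\mapsto\det(v)F(u_1,u_2,u_3)$ is an $SL_3(\bZ)$-equivariant map from $\op{St}_3$ to the polynomials of degree $w-3$. By Borel--Serre duality, the space of such maps is dual to $H^3(SL_3(\bZ),\op{Sym}^{w-3}\bC^3)$.

This group vanishes by \cite[\S\S4 and 6]{BHHM}: for an odd symmetric power the cohomology injects into the boundary cohomology, which is concentrated in degree $2$. So $F=0$.

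\emph{Step 2: Hecke operators.} Let $F\in\m D_n$, let $L\subset\bQ^n$ be a lattice, and let $C$ be an $n$-dimensional rational polyhedral cone, possibly containing lines. Choose a fan with support $C$ whose maximal cones are $\{u_1,\dots,u_n\ge0\}$ for bases $(u_i)$ of $L^*$. Put $F_L(C)=\sum F(u_1,\dots,u_n)$.

Any two such fans are connected by smooth star subdivisions and their inverses \cite{Wl}. By (\ref{star}), $F_L(C)$ is therefore well defined and additive in $C$. The poles along interior walls cancel in pairs. If a primitive $u\in L^*$ is nonnegative on $C$ and cuts out a facet $C'$, then
$$(uF_L(C))|_{u=0}=(\op{Res}F)_{L\cap u^\perp}(C').$$
For a prime $p$, put $\mathsf T_pF=\sum_LF_L(\bR^n_{\ge0})$, where $L$ runs over the lattices containing $\bZ^n$ with index $p$. The preceding facts show that $\mathsf T_pF\in\m D_n$, and that $(\mathsf T_pF)_{\bZ^n}(C)=\sum_LF_L(C)$.

For $n=2$ this is the usual Hecke action on cusp forms. To see this, let $I_g(C)$ be the above period integral, taken between the cusps given by the two edges of $C$. It is additive in $C$. For a rational matrix $\sigma$ of positive determinant, $I_g(\sigma C)(\sigma x)=I_{g|\sigma}(C)(x)$, where the slash operator includes the factor $\det(\sigma)^{w-1}$. With $\varepsilon=\op{diag}(-1,1)$, it follows that
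$$(h_g)_{\bZ^2}(C)(x)=\tfrac12\bigl(I_g(C)(x)+I_g(\varepsilon C)(\varepsilon x)\bigr).$$
Writing the lattices as $\sigma^{-1}\bZ^2$, we get $\mathsf T_ph_g=h_{\mathsf T_pg}$.

\emph{Step 3.} Now let $n=3$. For $p+1$ of the lattices $L$, the form $x_3$ is primitive, and $L\cap x_3^\perp$ runs over the lattices containing $\bZ^2$ with index $p$. For the other $p^2$, the form $px_3$ is primitive and $L\cap x_3^\perp=\bZ^2$. Hence
\begin{equation}\label{res}
\op{Res}\mathsf T_pF=(\mathsf T_p+p)\op{Res}F .
\end{equation}
Let $r(h)$ be the coefficient of $x_1x_2^{w-3}$ in $h$. Dividing a half-space into four orthants and using (\ref{odd}), we find for primitive $u$ that
$$F_L(\{u\ge0\})=4\ell(b_1^2b_{w-2})u^{w-3}=12\,r(\op{Res}F)\,u^{w-3}.$$
Summing over the lattices gives
\begin{equation}\label{half}
r(\op{Res}\mathsf T_pF)=(1+p+p^{w-1})\,r(\op{Res}F).
\end{equation}

Suppose that $\dim\m D_3>1$. By Step 1 and (\ref{res}), $\op{Res}\m D_3$ meets $\m P_w\otimes\bC$ in a nonzero Hecke submodule. So it contains $h_g$ for an eigenform $g$. The number $r(h_g)$ is a nonzero multiple of $L(g,w-2)$, which is given by a convergent Euler product and so is nonzero. By (\ref{res}) and (\ref{half}), the eigenvalues of $g$ are $1+p^{w-1}$. This contradicts Hecke's bound $O(p^{w/2})$.
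\end{proof}

\begin{cor}\label{list}
The transformation defined by a linear form on $\m R_{n,w}$ is a linear combination of homogeneous components of coefficients of $T_y$, and of the transformations $\kappa_h$ and $\kappa_h'$ attached to odd period polynomials $h$. In relative dimension $d$, the latter are given by
$$x_1\cdots x_d\sum_{i<j}h(x_i,x_j)\qquad\text{and}\qquad d\cdot x_1\cdots x_d\sum_{i<j}h(x_i,x_j).$$
\end{cor}

\begin{proof}
The coefficient of $a^nt^w$ in $\rho$ gives the coefficient of $(1+y)^w$ in the component of $T_y$ in $\bH^{w-n}$. The linear form on $\m A_2$ attached to $h$ has $\psi_2=h$, so it gives $\kappa_h$ by (\ref{moeb}). The corresponding form on $b_1\m A_2$ has $\psi_3=\sum_{i<j}h(x_i,x_j)$, so it gives $\kappa'_h-2\kappa_h$. By Proposition \ref{ring}, these forms span.
\end{proof}

The following example completes the proof of Theorem \ref{B}(ii).

\begin{ex}
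Let $X$ be the total space of a sum $N$ of positive line bundles on $Y=\bP^{\op{rank}N+10}$, and let $x=c_1(\m O(1))$. For a summand $\m O(m)\oplus\m O(m')$ of $N$, put
$$\alpha_{m,m'}=[\m O(m)\oplus\m O(m')]-[\m O(m)]-[\m O(m')]+[Y]\in\bK_0(\V/X\to Y).$$
By (O4), $T^{mot}(\alpha_{m,m'})$ corresponds to $c_{top}(N)\psi(mx)\psi(m'x)$. Only the terms of degree at most $10$ in $\psi(mx)\psi(m'x)$ survive.

As a function on pairs of positive integers, $h_{12}$ is not in the span of the components of degree at most $10$ of $(e^u-1)^{-1}(e^v-1)^{-1}$. Indeed, the component of degree $10$ has poles. So some integral combination of pairs kills these components but not $h_{12}$. Choose $N$ to contain all the summands needed. The corresponding combination of the $\alpha_{m,m'}$ is killed by $T_y$ but not by $\kappa_{h_{12}}$.
\end{ex}

\begin{proof}[Proof of Corollary \ref{C}]
By (\ref{odd}) and Proposition \ref{ring}, $b_0$ kills $\ker\rho$. So $\m U[b_0^{-1}]=\bQ[a^{\pm1},t]$. The value of $T^{univ}$ on $\bP^1$ is $b_0[\bP^1]+2(1+b_1)[pt]$. The normalization in (i) thus forces $a=1$ and $t=1+y$.

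Over $X=Y=\bP^m$, Lemma \ref{quillen} gives
\begin{equation}\label{ruled}
T^{univ}\bigl([\bP(\m O\oplus\m O(1))]-[\bP^1\times\bP^m]\bigr)=2b_3x^2+2b_5x^4+\cdots .
\end{equation}
For $m=2$ this proves (ii).
\end{proof}

\section{Invariance under cut and paste}

From now on $\V=\V_\bC^{qp}$ and $\bH=CH$. For smooth $Y$, we identify $CH(X\to Y)$ with $CH_*(X)$ by $\beta\mapsto\beta\bullet[Y]$.

\begin{thm}\label{generic}
Let $Y$ be smooth and connected, with function field $K$, and let $\alpha\in\bM(\V/X\to Y)$. If the geometric generic fiber of $\alpha$ is zero in $K_0(\V^{qp}_{\overline K}/X_{\overline K})$, then $\kappa_h(\alpha)=\kappa'_h(\alpha)=0$ for all $h$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{B}(iii), assuming Theorem \ref{generic}]
Let $\alpha$ map to zero in $K_0(\V/X)$. Pullback to a smooth envelope of $Y$ is injective on operational Chow groups, so we may assume that $Y$ is smooth and connected. Then
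$$T_y(\alpha)\bullet(T_y^*(T_Y)\cap[Y])=T_{y*}(\alpha)=0$$
by \cite{BSY}. Since $T_y^*(T_Y)$ is invertible, $T_y(\alpha)=0$. Now $T^{mot}(\alpha)=0$ by Corollary \ref{list} and Theorem \ref{generic}.

Conversely, suppose that the transformation induced by $\ell:\m U\to R$ respects cut and paste. By (\ref{ruled}), $\ell$ kills $b_3,b_5,\dots$. So it factors through $\m R$.
\end{proof}

The blow-up relations which account for the vanishing of the generic fiber of $\alpha$ need not extend smoothly over $Y$. To prove Theorem \ref{generic} we therefore extend $\kappa_h$ to semistable families.

\subsection*{Theta functions}
Put
$$\vartheta(x)=(e^{x/2}-e^{-x/2})\prod_{m\ge1}\frac{(1-q^me^x)(1-q^me^{-x})}{(1-q^m)^2},\qquad
\Phi(x,z)=\frac{\vartheta(x+z)}{\vartheta(x)\vartheta(z)}.$$
Let $G_2,G_4,\dots$ be the Eisenstein series, normalized so that the coefficient of $q$ is $1$. With $\partial=q\,d/dq$, put
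$$\zeta(x)=\frac{\vartheta'(x)}{\vartheta(x)}=\frac1x-2\sum_{w=2,4,\dots}G_w\frac{x^{w-1}}{(w-1)!},\qquad\eta(x)=\partial\log\vartheta(x)-2G_2 .$$
The heat equation and the classical addition formulas give
\begin{gather}
z\Phi(x,z)=1+z\zeta(x)+z^2\eta(x)+O(z^3),\label{t1}\\
\sum_{i<j}\zeta(x_i)\zeta(x_j)=-\sum_i\eta(x_i)\qquad(x_1+x_2+x_3=0),\label{t2}\\
\frac{\Phi(x,z)\Phi(x',z)}{\Phi(x+x',z)}=\zeta(x)+\zeta(x')+\zeta(z)-\zeta(x+x'+z).\label{t3}
\end{gather}

Let $\mathsf E$ be the complex span of $1,G_2,G_4,\dots$, and let $\mathsf S$ be the space of cusp forms of all weights. The coefficients of $\zeta$ lie in $\mathsf E$, and those of $\eta$ in $\mathsf E+\partial\mathsf E$. The Serre derivative and Ramanujan's formula for $\partial G_2$ show that $\mathsf E\cdot\mathsf E\subset\mathsf E\oplus\partial\mathsf E\oplus\mathsf S$.

Let $H\in\mathsf S[[x_1,x_2]]$ be the cuspidal component of $\zeta(x_1)\zeta(x_2)$. By (\ref{t2}), a linear form on the cusp forms of weight $w$ sends $H$ to an element of $\m P_w\otimes\bC$. The modular forms of weight $w$ are spanned by $G_w$ and products of two Eisenstein series \cite[\S1]{KZ}, so this assignment is injective. By dimension it is bijective. It therefore suffices to prove Theorem \ref{generic} for the $\mathsf S$-valued transformations $\kappa_H$ and $\kappa'_H$.

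Let $\mathsf F$ be the field of meromorphic functions of $q$ and of further variables $\lambda_1,\dots,\lambda_s$. Let $\mathsf U\subset\mathsf F$ be the span of the derivatives $\zeta^{(l)}(\lambda_j)$ with $l\ge1$. We shall neglect the vector subspace
$$\mathsf N=\mathsf E+\partial\mathsf E+\mathsf E\cdot\mathsf U+\mathsf U\cdot\mathsf U .$$

\begin{lem}\label{negl}
The map $\mathsf S\to\mathsf F/\mathsf N$ is injective.
\end{lem}

\begin{proof}
For $|q|<|e^\lambda|<1$ and $l\geq1$ we have
$$\zeta^{(l)}(\lambda)=-\sum_{d\ne0}\frac{d^le^{d\lambda}}{1-q^d}.$$
Take the constant Fourier coefficient in all the $\lambda_j$. This fixes $\mathsf S$. It kills $\mathsf E\cdot\mathsf U$, and also products of derivatives in two different variables. It sends $\zeta^{(l)}(\lambda_j)\zeta^{(l')}(\lambda_j)$ to $\pm2\partial G_{l+l'}$ if $l+l'$ is even, and to zero otherwise. So it maps $\mathsf N$ into $\mathsf E+\partial\mathsf E$, which meets $\mathsf S$ in zero.
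\end{proof}

\subsection*{Elliptic classes of semistable families}
The series $Q(x,z)=x\Phi(x,z)$ has $Q(0,z)=1$. Write $Q(N,z)$ for its multiplicative class. Let $W$ be smooth, and let $\sum D_i$ be a simple normal crossing divisor whose components have classes $d_i$. For parameters $\mu_i$, put
$$\m E(W,\mu)=Q(T_W,z)\prod_i\frac{Q(d_i,\mu_i)}{Q(d_i,z)}.$$
If $g:W'\to W$ is a projective log resolution of the pair, then
\begin{equation}\label{BLf}
g_*\m E(W',\mu')=\m E(W,\mu),
\end{equation}
where $\mu'$ is defined by
$$\sum(\mu_i'-z)D_i'=zK_{W'/W}+g^*\sum(\mu_i-z)D_i .$$
For projective $W$ and $\mu_i\in\bQ_{>0}z$, this is \cite[Theorem 3.5]{BL} combined with weak factorization \cite{AKMW}. The general case follows by compactifying and by analytic continuation in $\mu$.

Fix a simple normal crossing divisor $B=\sum_{j=1}^sB_j$ on $Y$. We call $\pi:W\to Y$ \emph{semistable}, with a possibly empty \emph{horizontal divisor} $A$, if $W$ is smooth, $\pi^{-1}(B)+A$ has simple normal crossings, and $\pi$ is locally a product of maps of three kinds:
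\begin{itemize}
\item a map $(w_0,\dots,w_m)\mapsto t=w_0\cdots w_m$, where $t$ defines a component of $B$;
\item an identity map;
\item a map from a polydisc to a point, with $A$ a union of coordinate hyperplanes of this polydisc.
\end{itemize}
Intersections of components of $A$ are then semistable too.

Let $\pi$ have relative dimension $n$, and write $\pi^*B_j=\sum_{i\in I_j}D_i$. For integers $a_i$, put $\mu_i=\lambda_j+a_iz$ for $i\in I_j$, and define
$$\m E(W/Y,a)=z^n\,\m E(W,\mu)\big/\pi^*\m E(Y,\lambda).$$

\begin{lem}\label{exp}
We have $\m E(W/Y,a)=e_0+e_1z+e_2z^2+\cdots$, where $e_0$ has constant coefficients. The class of $e_2$ in $CH_*(W)\otimes\mathsf F/\mathsf N$ is independent of $a$.
\end{lem}

\begin{proof}
Let $T$ be the kernel of $T_W(-\log\pi^{-1}B)\to\pi^*T_Y(-\log B)$, a bundle of rank $n$. The residue sequences give
$$\m E(W/Y,0)=z^nQ(T,z)\,G,\qquad G=\prod_j\frac{\prod_{i\in I_j}Q(d_i,\lambda_j)}{Q(\sum_{i\in I_j}d_i,\lambda_j)}.$$
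Write $G=\sum_JG_J$, where $G_J$ collects the monomials involving exactly the variables $d_i$ with $i\in J$. Then $G_\emptyset=1$, and $G_J=0$ if $J$ meets some $I_j$ in exactly one element.

On $\bigcap_{i\in J}D_i$, residues give $T^*$ a trivial quotient of rank
$$\nu(J)=\sum_j\max(|J\cap I_j|-1,0).$$
Since $Q(0,z)=1$, formula (\ref{t1}) shows that $z^nQ(T,z)G_J$ is $O(z^{\nu(J)})$, with leading coefficient $c_{n-\nu(J)}(T)G_J$.

Thus $e_0=c_n(T)$ for $a=0$. Only $J=\emptyset$ and the two-element subsets of the $I_j$ contribute to $e_1$. By (\ref{t1}) and (\ref{t3}), $e_1$ has coefficients in $\mathsf E+\mathsf U$.

Passing from $0$ to $a$ multiplies the series by
$$\exp\sum_j\sum_{i\in I_j}\sum_{l\ge1}\frac{(a_iz)^l}{l!}\Bigl(\zeta^{(l-1)}(\lambda_j+d_i)-\zeta^{(l-1)}(\lambda_j)\Bigr)=1+u_1z+u_2z^2+\cdots .$$
Here $u_1$ has coefficients in $\mathsf U$, and $u_2$ in $\mathsf U+\mathsf U\cdot\mathsf U$. So $e_2$ changes by $e_1u_1+e_0u_2$, which has coefficients in $\mathsf N$.
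\end{proof}

If $\pi$ factors through a proper map $W\to X$, let $\kappa(W)\in CH_*(X)\otimes\mathsf F/\mathsf N$ be the image of $e_2$.

\begin{lem}\label{props}
\begin{enumerate}
\item[(a)] If $\pi$ is smooth, then $\kappa(W)=\kappa_H([W\to X])$.
\item[(b)] If $N$ is a bundle of rank $r$ on $W$, then $\kappa(\bP(N))=r\kappa(W)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), the $D_i$ with $i\in I_j$ are disjoint. So $G=1$, and the claim follows from (\ref{t1}).

In (b), Lemma \ref{quillen} shows that $\m E(\bP(N)/Y,0)$ pushes forward to $\m E(W/Y,0)$ times
$$\sum_i\prod_{j\ne i}z\Phi(x_j-x_i,z)=r+vz^2+O(z^3).$$
There is no linear term because $\zeta$ is odd. By (\ref{t2}), applied to each triple of indices, $v$ has coefficients in $\mathsf E+\partial\mathsf E$. So $e_0v$ has coefficients in $\mathsf N$.
\end{proof}

\begin{lem}\label{compare}
Let $M\to X$ be proper. Assume that $M\to Y$ is smooth over $Y\setminus B$, and that its relative canonical bundle there extends to a line bundle $L$ on $M$. Let $W$ and $\wt W$ be semistable and projective over $M$, with $W\to M$ an isomorphism over $Y\setminus B$.
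\begin{enumerate}
\item[(a)] If $\wt W\to M$ is an isomorphism over $Y\setminus B$, then $\kappa(W)=\kappa(\wt W)$.
\item[(b)] Suppose that over $Y\setminus B$ the map $\wt W\to M$ blows up a relatively smooth center of codimension $r$. Suppose also that the closure $A$ of its exceptional divisor is a smooth horizontal divisor. Then
$$\kappa(W)=\kappa(\wt W)-(1-1/r)\,\kappa(A).$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma_W$ be the divisor of the given rational section of $\omega_{W/Y}\otimes L^{-1}$. Define parameters on $W$ by
$$\sum(\mu_i-z)D_i=z\Gamma_W+\sum_j(\lambda_j-z)\pi^*B_j,$$
and likewise on $\wt W$. They have the form $\lambda_j+a_iz$ on the components over $B_j$. In case (b) the parameter of $A$ is $rz$.

On a common log resolution $W'$ over $M$, we have $\Gamma_{W'}=K_{W'/W}+g^*\Gamma_W$, and similarly for $\wt W$. So both sets of parameters induce the same parameters on $W'$, and these are nonzero linear forms in $z$ and $\lambda$. By (\ref{BLf}), the two elliptic classes have the same image on $X$. Lemma \ref{exp} now gives (a).

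In (b), let $\iota:A\to\wt W$ be the inclusion and $d$ the class of $A$. By adjunction, the relative class with parameter $rz$ along $A$ is
$$\m E(\wt W/Y,a)\frac{Q(d,rz)}{Q(d,z)}=\m E(\wt W/Y,a)+\iota_*\Bigl(\m E(A/Y,a)\cdot z\bigl(\Phi(d,rz)-\Phi(d,z)\bigr)\Bigr).$$
By (\ref{t1}), the last factor is $(1/r-1)+(r-1)\eta(d)z^2+O(z^3)$. By Lemma \ref{exp}, the contribution of $\eta(d)$ to the coefficient of $z^2$ lies in $\mathsf N$. This proves (b).
\end{proof}

\subsection*{Semistable reduction}
We use the theorem of Adiprasito, Liu and Temkin \cite{ALT}, in the form which preserves the generic fiber and with the base made a scheme by a Kawamata covering.

\begin{thm}[\cite{ALT}]\label{ssr}
Let $M\to Y$ be a dominant projective morphism of irreducible quasi-projective varieties. Suppose that it is smooth over a smooth dense open set $Y^\circ$, and carries a relative simple normal crossing divisor $A^\circ$ there. Then there exist
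\begin{itemize}
\item a projective alteration $Y'\to Y$ with $Y'$ smooth,
\item a simple normal crossing divisor $B\subset Y'$ whose complement maps to $Y^\circ$, and
\item a projective morphism $W\to M\times_YY'$ which is an isomorphism over $Y'\setminus B$,
\end{itemize}
such that $W\to Y'$ is semistable, with the closure of the preimage of $A^\circ$ as horizontal divisor.
\end{thm}

One pair $(Y',B)$ can serve for finitely many $(M_l,A_l^\circ)$ which are quasi-projective over $Y$ and have geometrically connected generic fibers. To see this, compactify them over $Y$, keeping the generic fibers smooth with simple normal crossing divisors. After extending $K$ and shrinking $Y^\circ$, choose a $K$-point of each $M_l$ outside $A_l^\circ$. Add general very ample divisors through it until it is a stratum. Apply Theorem \ref{ssr} to the main component of the fiber product of the $M_l$. Each generic fiber $(M_l)_K$ occurs as a horizontal stratum, whose closure is semistable. Finally, restrict to the original open parts.

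\begin{proof}[Proof of Theorem \ref{generic}]
If $g:Y'\to Y$ is an alteration with $Y'$ smooth, then $g^*\beta\bullet[Y']$ pushes forward to $\deg(g)\,\beta\bullet[Y]$. So we may replace $Y$ by $Y'$ at any time.

Write $\alpha=\sum n_i[V_i]$. By Bittner's theorem \cite{Bi} over $\overline K$, the geometric generic fiber of $\alpha$ is an integral combination of finitely many relations
\begin{equation}\label{rel}
[\wt V]-[E]-[V]+[S].
\end{equation}
We may take $V$ and $S$ connected, with $S$ of codimension $r\ge2$. After an alteration, these relations and all the isomorphisms between their terms are defined over $K$. We may also assume that the $(V_i)_K$ are geometrically connected.

Let $Z$ be a smooth $K$-variety, proper over $X_K$. By a \emph{model} of $Z$ we mean an irreducible variety, projective over $X$ and with generic fiber $Z$, together with a line bundle extending $\omega_Z$. A vector bundle on the generic fiber extends after a blow-up away from that fiber. So models exist. Any finite set of models is dominated by a single one.

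Regard $V_i$ as a model of $(V_i)_K$. For each relation (\ref{rel}) choose:
\begin{itemize}
\item a model $M_S$ on which the normal bundle extends to a bundle $N$;
\item the model $M_E=\bP(N)$ of $E$;
\item a model $M_V$;
\item a model $M_{\wt V}$ mapping to $M_V$, in which the closure of $E$ maps to $M_E$.
\end{itemize}
The last condition is achieved by blowing up a subscheme of that closure which is disjoint from the generic fiber. For each isomorphism class $Z$ which occurs, choose a model $M^Z$ dominating all the models chosen for members of that class.

Choose $Y^\circ$ so small that all the properties of the generic fibers spread out over it. Apply Theorem \ref{ssr} simultaneously to the $M^Z$ and to the pairs $(M_{\wt V},E)$, and replace $Y$ by $Y'$. We obtain semistable families $W^Z$. For each relation we also obtain a semistable family $\wt W$ with horizontal divisor $A$. Put $\kappa(Z)=\kappa(W^Z)$.

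Lemma \ref{compare}(a), applied to $M_{\wt V}$ and to $M_E$, and Lemma \ref{props}(b) give
$$\kappa(\wt W)=\kappa(\wt V),\qquad\kappa(A)=\kappa(E)=\kappa(\bP(N_{W^S}))=r\kappa(S).$$
Lemma \ref{compare}(b), applied to $M_V$, then gives
$$\kappa(V)=\kappa(\wt V)-\kappa(E)+\kappa(S).$$
So $Z\mapsto\kappa(Z)$ kills each relation (\ref{rel}). The function $Z\mapsto\dim Z\cdot\kappa(Z)$ does too, because its value on (\ref{rel}) is $\kappa(E)-r\kappa(S)=0$. Both functions therefore vanish on the generic fiber of $\alpha$.

By Lemmas \ref{compare}(a) and \ref{props}(a), $\kappa((V_i)_K)=\kappa_H([V_i])$. Hence $\kappa_H(\alpha)$ and $\kappa'_H(\alpha)$ vanish modulo $\mathsf N$. By Lemma \ref{negl} they are zero.
\end{proof}

\begin{thebibliography}{AKMW}

\bibitem[AKMW]{AKMW} D. Abramovich, K. Karu, K. Matsuki and J. W\l odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. 15 (2002), 531--572.

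\bibitem[ALT]{ALT} K. Adiprasito, G. Liu and M. Temkin, \emph{Semistable reduction in characteristic 0}, arXiv:1810.03131.

\bibitem[AI]{AI} T. Annala and R. Iwasa, \emph{Cohomology of the moduli stack of algebraic vector bundles}, Adv. Math. 409 (2022).

\bibitem[BHHM]{BHHM} J. Bajpai, G. Harder, I. Horozov and M. Moya Giusti, \emph{Boundary and Eisenstein cohomology of $SL_3(\bZ)$}, Math. Ann. 377 (2020), 199--247.

\bibitem[Bi]{Bi} F. Bittner, \emph{The universal Euler characteristic for varieties of characteristic zero}, Compos. Math. 140 (2004), 1011--1032.

\bibitem[BL]{BL} L. Borisov and A. Libgober, \emph{McKay correspondence for elliptic genera}, Ann. of Math. 161 (2005), 1521--1569.

\bibitem[BSY]{BSY} J.-P. Brasselet, J. Sch\"urmann and S. Yokura, \emph{Hirzebruch classes and motivic Chern classes for singular spaces}, J. Topol. Anal. 2 (2010), 1--55.

\bibitem[CP]{CP} T. Church and A. Putman, \emph{The codimension-one cohomology of $SL_n\bZ$}, Geom. Topol. 21 (2017), 999--1032.

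\bibitem[FLR]{FLR} A. Freyer, M. Ludwig and M. Rubey, \emph{Unimodular valuations beyond Ehrhart}, arXiv:2407.07691.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem[FM]{FM} W. Fulton and R. MacPherson, \emph{Categorical framework for the study of singular spaces}, Mem. Amer. Math. Soc. 243 (1981).

\bibitem[IO]{IO} V. Ilin and K. Ono, \emph{Ternary polynomial relations and periods of cusp forms}, arXiv:2610.19309.

\bibitem[KZ]{KZ} W. Kohnen and D. Zagier, \emph{Modular forms with rational periods}, in: Modular Forms (Durham, 1983), Horwood, 1984, 197--249.

\bibitem[KPT]{KPT} M. Kontsevich, V. Pestun and Y. Tschinkel, \emph{Equivariant birational geometry and modular symbols}, J. Eur. Math. Soc. 25 (2023), 153--202.

\bibitem[LP]{LP} M. Levine and R. Pandharipande, \emph{Algebraic cobordism revisited}, Invent. Math. 176 (2009), 63--130.

\bibitem[Le]{Levy} R. N. Levy, \emph{Riemann--Roch theorem for higher bivariant K-functors}, Ann. Inst. Fourier 58 (2008), 571--601.

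\bibitem[SY]{SY} J. Sch\"urmann and S. Yokura, \emph{Motivic bivariant characteristic classes}, Adv. Math. 250 (2014), 611--649; arXiv:1110.2166.

\bibitem[W]{Wl} J. W\l odarczyk, \emph{Decomposition of birational toric maps in blow-ups and blow-downs}, Trans. Amer. Math. Soc. 349 (1997), 373--411.

\bibitem[Z]{Za} D. Zagier, \emph{Periods of modular forms and Jacobi theta functions}, Invent. Math. 104 (1991), 449--465.

\end{thebibliography}

\end{document}
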